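# An Algorithmic Approach to Coarse-Graining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédard and Bergeron define emergence through the drops of the Kolmogorov structure function of an $n$-bit string. Their hierarchy theorem says that the model at one drop computes the model at an earlier drop, up to a gap term and $O(\log n)$ bits. We show that the missing information can be as large as $n/(\log n)^{O(1)}$. We then construct, for every string, a stronger hierarchy. Its models are nested sets, and any element of one model determines all the coarser models together from $O(\log n)$ bits of advice. We also find the optimal price of such a hierarchy. To match every two-part description within logarithmic precision, $(1+o(1))\sqrt{2n\log n}$ extra bits of model complexity always suffice and are sometimes necessary. We determine the trade-off for every larger sublinear precision, with the exact leading constant except at precision $\Theta(\sqrt n)$.

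## 1 Introduction

A system may admit explanations at several levels of detail. In physics, these levels are usually related by coarse-graining: a state allowed by a detailed explanation is also allowed by a rough one. Algorithmic statistics selects the best explanation at each level of complexity separately, so it gives no such guarantee. In this paper, we determine the cost of making the explanations agree.

### 1.1 Existing Hierarchies of Models

A *model* of a string $x$ of length $n$ is a finite set containing $x$. Bédard and Bergeron [1] attach a *minimal partial model* $S_i$ to each drop of the structure function of $x$. If the drops occur at complexities $\alpha_1<\alpha_2<\cdots$, they prove that $K(S_i\mid x)=O(\log n)$, that each drop measures a decrease in randomness deficiency, and that

$$K(S_i\mid S_j)\le \alpha_i-\alpha_{i-1}+O(\log n)\qquad(i<j).\tag{1.1}$$

This hierarchy theorem has three limitations. The gap $\alpha_i-\alpha_{i-1}$ can be linear in $n$. The bound recovers only one model at a time. Finally, as noted in [1], the models need not be nested.

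The first limitation can be avoided by known methods, if other models are used. The *standard descriptions* of Gács, Tromp and Vitányi [2] and Vereshchagin and Vitányi [3] are optimal within $O(\log n)$ and consist of halting information. Each therefore computes any given simpler one with logarithmic advice; see also [4]. The other two limitations remain. Intersecting about $\sqrt{n/\log n}$ standard descriptions gives nested models, but loses $O(\sqrt{n\log n})$ bits both in model complexity and in total description length.

Nested sets and errors of that order also occur in the construction of particular strings with a prescribed structure function, by Vereshchagin and Vitányi [5] and Milovanov [6]. Models that are cells of a partition are studied in [6, 7]. The analogous question in source coding is successive refinement [8], recently treated for two stages and Lempel–Ziv complexity in [9]. We know of no earlier lower bound on the cost of nesting near-optimal two-part descriptions.

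### 1.2 From Shared Information to Inclusion

Our main result, Theorem 3.2, removes all three limitations and keeps counterparts of the other two theorems of [1]. The loss in description length can be kept logarithmic. The models then become available at a somewhat higher complexity, and we prove that this delay is asymptotically the least possible.

The reason for the delay is that a model lying inside all the earlier ones must remember where the earlier drops occurred. This memory takes up part of its description.

### 1.3 Outline

Section 2 collects the standard tools. Section 3 defines hierarchies, states the results and proves the upper bounds. Section 4 gives two applications. The lower bounds are proved in Appendix A.

## 2 A Primer on Models and Running Times

We fix a universal prefix machine $\mathcal U$ and write $K$ for prefix complexity [10]. Logarithms are binary and $n$ is large. A program prints a finite set by listing it and halting. We denote by $S^*$ a fixed shortest program for $S$.

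### 2.1 Non-probabilistic Statistics

The *two-part length* of a model $S$ and the *randomness deficiency* of $x$ in it are

$$\Lambda(S)=K(S)+\log|S|,\qquad \operatorname{def}(x\mid S)=\log|S|-K(x\mid S).$$

The structure function $h_x(\alpha)$ is the least value of $\lceil\log|S|\rceil$ over models of $x$ with $K(S)\le\alpha$. Put $\lambda(\alpha)=\alpha+h_x(\alpha)$.

The *levels* of [1] are defined as follows. The level $\alpha_1$ is the least argument at which $h_x$ is defined. The level $\alpha_{i+1}$, if it exists, is the least $\alpha>\alpha_i$ with $\lambda(\alpha)\le\lambda(\alpha_i)-Q(\alpha_i)$. The threshold is

$$Q(\alpha)=K(h_x(\alpha)\mid\alpha)+O(\log\log n)>0.$$

The minimal partial model $S_i$ is a witness of $h_x(\alpha_i)$. Our results hold for every choice of witnesses and of the constant in $Q$.

By definition, if $\alpha_i$ is the last level not exceeding $\alpha$, then

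$$\lambda(\alpha_i)<\lambda(\alpha)+Q(\alpha_i).\tag{2.1}$$

Since $h_x(\alpha)$ can be read from its witness, $Q(\alpha)\le\alpha+O(\log\log n)$. Also, $h_x(\alpha)\le n$ once $\alpha\ge K(\{0,1\}^n)$. Hence $Q(\alpha)=O(\log n)$ in all cases.

### 2.2 Depth and Excess

Let $B(a)$ be the largest running time of a halting program of length at most $a$, or $0$ if there is none. The *depth* $\tau(p)$ of a halting program is the least $a$ such that $p$ halts within $B(a)$ steps. Thus $1\le\tau(p)\le|p|$. We call $\xi(p)=|p|-\tau(p)$ its *excess*. The depth and excess of a set are those of $S^*$, so

$$K(S)=\tau(S)+\xi(S).$$

The *time profile* $\ell_z(a)$ is the least length of a program for $z$ of depth at most $a$, or $\infty$ if there is none.

The next lemma collects known facts behind the equivalence of depth and sophistication [4, 11, 12]. We include the short proofs.

**Lemma 2.1.** *There is a constant $c$ such that, for integers $0\le a,m,s\le n^2$:*

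1. *From $a$ and any $t\ge B(a)$, one can compute $B(0),\dots,B(a)$. Every such $t$ has $K(t)\ge a-O(\log n)$, while $K(B(a))\le a+O(1)$.*
2. *$K(B(a+1)\mid B(a))=O(\log n)$.*
3. *At most $2^{m-a+O(\log n)}$ halting programs have length at most $m$ and depth greater than $a$. At most $2^{s+O(\log n)}$ have length at most $n^2$ and excess at most $s$.*
4. *If $z\in S$, then $\ell_z(K(S)+c)\le\Lambda(S)+c$.*

*Proof.* (1) Run all programs of length at most $a$ for $t$ steps. This gives the values of $B$, and also the first string of complexity greater than $a$, which proves the lower bound. For the upper bound, time the slowest of these programs.

(2) By (1), the pair $(B(a),B(a+1))$ has complexity at most $K(B(a))+O(\log n)$. Apply the chain rule.

(3) Suppose the first count lies in $[2^u,2^{u+1})$. List the halting programs of length at most $m$ by running time, in blocks of $2^u$. The last complete block ends after time $B(a)$, and it is specified by $m-u+O(\log n)$ bits. By (1), $u\le m-a+O(\log n)$. For the second count, take $a=m-s-1$ and sum over $m>s$. Fewer than $2^{s+1}$ programs remain.

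(4) Every element of $S$ has a program made of a fixed preamble, $S^*$ and an index. The largest running time of these programs is computable from $S^*$, so it is at most $B(K(S)+O(1))$. ∎

## 3 Defining Hierarchies

### 3.1 Towards a Definition

One might hope that the gap in (1.1) comes only from the proof. It does not.

**Theorem 3.1.** *For every large power of two $n$, some string of length $n$ has minimal partial models $S_i,S_j$ with $i<j$ and*

$$K(S_i\mid S_j)\ge n/(\log n)^{O(1)}.$$

The proof is in Appendix A.2. A stronger hierarchy must therefore use other models, and we need to measure how close to optimal they are.

**Definition 3.1** (Hierarchy). A *hierarchy* for $x$ is a chain of finite sets $T_0\supseteq T_1\supseteq\dots\supseteq T_t\ni x$. It has *delay* $\delta$ and *tolerance* $\varepsilon$ if, for every model $S$ of $x$, some member $T$ satisfies

$$K(T)\le K(S)+\delta,\qquad \Lambda(T)\le\Lambda(S)+\varepsilon.\tag{3.1}$$

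Let $\Delta(n,\varepsilon)$ be the least integer $\delta\ge0$ such that every $n$-bit string has a hierarchy with delay $\delta$ and tolerance $\varepsilon$.

In particular, (3.1) applies to every minimal partial model. As in [1], the stretches of slope $-1$ in the structure function are recovered by adding index bits to the members. The next proposition, proved in Appendix A.3, shows that a single chain cannot follow those stretches as well. This is why (3.1) compares two-part lengths.

**Proposition 3.1.** *For every large multiple $n$ of $8$, some $n$-bit string $x$ has no chain of models in which every model $S\ni x$ is matched by a member $T$ with $K(T)\le K(S)+n/10$ and $\log|T|\le\log|S|+n/10$.*

### 3.2 Quantifying Hierarchies

**Theorem 3.2.** *There is a constant $C$ such that, for integers $\varepsilon=\varepsilon(n)$ with $C\log n\le\varepsilon=o(n)$,*

$$\Delta(n,\varepsilon)=\begin{cases}(1+o(1))\sqrt{2n\log(n/\varepsilon^2)}&\text{if }\varepsilon/\sqrt n\to0,\\[3pt] \Theta(\sqrt n)&\text{if }\varepsilon=\Theta(\sqrt n),\\[3pt] (1+o(1))\,\dfrac n\varepsilon\log(\varepsilon^2/n)&\text{if }\varepsilon/\sqrt n\to\infty.\end{cases}$$

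*The upper bounds are attained by hierarchies with three further properties.*

- *(a) The data specifies the whole hierarchy: $K(T_0,\dots,T_t\mid x)=O(\log n)$.*
- *(b) Each decrease in two-part length is a decrease in deficiency: $\operatorname{def}(x\mid T_j)=\Lambda(T_j)-K(x)+O(\log n)$.*
- *(c) Every $z\in T_j$ satisfies $K(T_0,\dots,T_{j-1}\mid z)=O(\log n)$. In particular,*

$$K(T_0,\dots,T_{j-1}\mid T_j)=O(\log n).\tag{3.2}$$

*The lower bounds also hold for sequences of models that need not be nested, but have non-increasing cardinalities and satisfy (3.1) and (3.2).*

The constants in (a)–(c) do not depend on the number of models. By the last statement, inclusion and joint recoverability each force the full delay, and one construction provides both at that price.

#### 3.2.1 Every String Has a Hierarchy

We cut the complexity axis into windows and record the last drop of a rounded time profile in each window. A model will consist of strings whose record agrees with that of $x$.

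Let $T_0=\{0,1\}^n$ and $n'=\Lambda(T_0)+c=n+O(\log n)$. A *schedule* consists of integers $1\le g,v\le n$ and multiples $0=w_0<w_1<\dots<w_J$ of $g$, with $n'\le w_J\le n^2$. We require it to have complexity $O(\log n)$. Window $j$ is the interval $(w_{j-1},w_j]$. Put

$$H=\lceil n'/v\rceil,\qquad N_j=\binom{H+j}{j}\prod_{i\le j}\frac{w_i-w_{i-1}}g .$$

**Lemma 3.1.** *For every schedule, every $n$-bit string has a hierarchy satisfying (a)–(c), with tolerance $g+v+O(\log n)$ and delay*

$$\max_j\,(w_j-w_{j-1}+\log N_j)+O(\log n).$$

*Proof.* For $z\in\{0,1\}^n$, let $f_z(a)$ be $\ell_z(a)$ rounded up to an element of $\{v,2v,\dots,Hv,\infty\}$. This function is non-increasing, and $f_z(0)=\infty$. Its restriction to $[0,a]$ is computable from $z$, $a$, $B(a)$ and the schedule.

Call window $j$ *active* for $z$ if $f_z(w_j)<f_z(w_{j-1})$. Its *mark* is then the pair $(a,m)$, where $m=f_z(w_j)$ and $a$ is the least multiple of $g$ with $f_z(a)=m$. Note that $a-g\ge w_{j-1}$.

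Let $\operatorname{rec}_j(z)$ be the list of marks in the first $j$ windows. It is determined by a non-increasing sequence of $j$ values of $f_z$ and one position in each window. So it takes at most $N_j$ values.

*The models.* Let $(a_j,m_j)$ be the mark of $x$ in an active window $j$. Put $b_j=a_j$, except in the last active window, where $b_j$ is the least integer with $f_x(b_j)=m_j$. In both cases, $a_j-g<b_j\le a_j$. Define

$$A_j=\{z\in\{0,1\}^n: f_z(b_j)=m_j<f_z(a_j-g)\},$$

$$T_j=\{z\in A_j:\operatorname{rec}_{j-1}(z)=\operatorname{rec}_{j-1}(x)\}.$$

The hierarchy consists of $T_0$ and these sets, which we index by their windows. They all contain $x$. If $i<j$, an element of $T_j$ has the same record as $x$ through window $i$, so it lies in $T_i$. The sets are therefore nested.

*Their parameters.* Every element of $A_j$ has a program of length at most $m_j$ and depth greater than $a_j-g$. By Lemma 2.1(3),

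$$\log|A_j|\le m_j-a_j+g+O(\log n).\tag{3.3}$$

From $B(b_j)$ and $O(\log n)$ bits, we can compute $A_j$ and its partition according to $\operatorname{rec}_{j-1}$. Sort the cells by decreasing size. The rank of the cell $T_j$ is at most $N_j$, and it is also at most $|A_j|/|T_j|$. These two bounds give, respectively,

$$K(T_j)\le a_j+\log N_j+O(\log n),\qquad \Lambda(T_j)\le m_j+g+O(\log n).\tag{3.4}$$

Thus the bits spent on the record are recovered in the size of the set.

*Delay and tolerance.* Let $S\ni x$. If $\Lambda(S)\ge\Lambda(T_0)$, then $T_0$ satisfies (3.1). Otherwise, $K(S)+c$ lies in some window $k$, and Lemma 2.1(4) gives $f_x(w_k)\le\Lambda(S)+c+v$. Let $j\le k$ be the last active window up to $k$. Then

$$m_j=f_x(w_k),\qquad a_j\le w_k\le K(S)+c+w_k-w_{k-1},\qquad N_j\le N_k.$$

The claimed bounds follow from (3.4).

*Property (c).* Given $z\in T_j$ and $m_j$, search for a program for $z$ of length at most $m_j$. One exists, and any such program runs longer than $B(a_j-g)\ge B(w_{j-1})$. With $O(\log n)$ more bits we obtain $B(w_{j-1})$, and then $\operatorname{rec}_{j-1}(z)=\operatorname{rec}_{j-1}(x)$. These determine all earlier members.

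*Property (a).* Let $j$ be the last active window. The same search, applied to $x$, gives a time greater than $B(b_j-1)$, by the minimality of $b_j$. Lemma 2.1(2) then gives $B(b_j)$ with logarithmic advice. From this number, $x$ and the last mark, we compute every member.

*Property (b).* By (a) and the chain rule, $K(x\mid T_j)=K(x)-K(T_j)+O(\log n)$. ∎

#### 3.2.2 The Best Windows

We now prove the upper bounds of Theorem 3.2. Each schedule below is computable from $n$ and $\varepsilon$. For $C$ large enough, each has tolerance at most $\varepsilon$.

*Small tolerance.* Put $\rho=\log(n/\varepsilon^2)\to\infty$ and $D=\sqrt{2n\rho}$. The windows will shrink as the record grows. Take

$$g=v=\lfloor\varepsilon/3\rfloor,\qquad \hat\rho=\lceil\rho\rceil,\qquad \hat D=\lceil\sqrt{2n'\hat\rho}\,\rceil,\qquad J=\lceil\hat D/\hat\rho\rceil.$$

Give window $j$ the width $\hat D-(j-1)\hat\rho$, rounded up to a multiple of $g$. The widths sum to at least $\hat D^2/(2\hat\rho)\ge n'$.

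Both $(w_j-w_{j-1})/g$ and $(H+J)/J$ are $O(D/\varepsilon)$, and $D/\varepsilon=2^{(1/2+o(1))\rho}$. Moreover,

$$\binom{H+j}j\le\Big(\frac{3(H+J)}J\Big)^j\Big(\frac Jj\Big)^j\le\Big(\frac{3(H+J)}J\Big)^j2^J.$$

Hence $\log N_j\le(1+o(1))j\rho+J=j\rho+o(D)$, uniformly in $j$. The term $j\rho$ cancels against the decrease in width. The delay is at most $\hat D+o(D)=(1+o(1))D$.

*Critical tolerance.* Take $g=v=\lfloor\varepsilon/3\rfloor$ and $J=\lceil n'/g\rceil$ windows of width $g$. Then $\log N_J\le H+J=O(\sqrt n)$, so the delay is $O(\sqrt n)$.

*Large tolerance.* Put $\rho=\log(\varepsilon^2/n)\to\infty$ and $D=n\rho/\varepsilon$. Then $D/\varepsilon=\rho2^{-\rho}\to0$. Also $\log n=o(D)$: if $\varepsilon\le n^{3/4}$, then $D\ge n^{1/4}$; otherwise $\rho\ge\frac12\log n$, while $n/\varepsilon\to\infty$.

Take $g=\lceil n/\varepsilon\rceil$, $v=\varepsilon-g-\lceil C\log n\rceil$, and $J=\lceil n'/g\rceil$ windows of width $g$. Then $H\sim n/\varepsilon$ and $J\sim\varepsilon$, so

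$$\log N_J\le H\log\frac{3(H+J)}H=(1+o(1))D.$$

Since $g=o(D)$, the delay is at most $(1+o(1))D$. ∎

The matching lower bounds are proved in Appendix A.1.

## 4 Applications

### 4.1 One Coarse-Graining for All Data

A coarse-graining in the physical sense partitions the whole state space, and is chosen before the data are seen. In [1], this notion is replaced by a weaker one, called regraining. The original notion can be kept at a cost of $O(\sqrt n)$ bits.

**Corollary 4.1.** *For every $n$, there is a sequence of partitions of $\{0,1\}^n$, each refining the previous one, such that for every $x$ the cells containing $x$ form a hierarchy with delay and tolerance $O(\sqrt n)$. These two errors cannot both be $o(\sqrt n)$.*

*Proof.* Take $g=v=\lceil\sqrt n\rceil$ and $\lceil n'/g\rceil$ windows of width $g$. Let the $j$-th partition group strings by $\operatorname{rec}_j$. For an active window $j$, the cell of $x$ is the set $T_j$ defined with $b_j=a_j$. The bounds (3.4) hold for this choice too, and $\log N_J=O(\sqrt n)$. The last claim follows from the critical case of Theorem 3.2. ∎

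### 4.2 Data with Few Drops

The worst case in Theorem 3.2 requires many drops. With boundedly many, every error is logarithmic.

**Corollary 4.2.** *If $x$ has $M$ minimal partial models, it has a hierarchy satisfying (a)–(c), with tolerance $O(\log n)$ and delay $O(M\log n)$.*

*Proof.* Take $g=v=\lceil\log n\rceil$ and $\lceil n'/g\rceil$ windows of width $g$. It suffices to show that $O(M)$ windows are active, since listing their marks then gives $K(T_j)\le a_j+O(M\log n)$.

For an active window, $K(A_j)\le a_j+O(\log n)$, and (3.3) gives $\Lambda(A_j)\le m_j+O(\log n)$. Put $\alpha_{M+1}=\infty$. Suppose that $\alpha_i+c\le a_j$ and $K(A_j)<\alpha_{i+1}$ for some $i$. Lemma 2.1(4) gives $m_j\le\lambda(\alpha_i)+O(\log n)$. Equation (2.1), at $\alpha=K(A_j)$, gives $\lambda(\alpha_i)\le m_j+O(\log n)$. The $m_j$ are distinct multiples of $v$, so each $i$ accounts for $O(1)$ such windows.

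For every other active window, $a_j$ is within $O(\log n)$ of a level. The $a_j$ are distinct multiples of $g$, so there are $O(M)$ of these as well. ∎

## 5 Conclusions

We strengthened the hierarchy theorem of [1] and determined the cost of doing so. We proved that:

1. A minimal partial model can lack a nearly linear amount of information about an earlier one.
2. Every string has nested, near-optimal models, each of which determines all its predecessors from logarithmic advice.
3. At logarithmic tolerance, the optimal worst-case delay is $(1+o(1))\sqrt{2n\log n}$, and Theorem 3.2 gives the trade-off at larger tolerances.

Two quantitative questions remain open. We have not determined the leading constant when $\varepsilon=\Theta(\sqrt n)$, and we do not know whether Theorem 3.1 holds with a linear bound.

## A Technical Precisions

### A.1 The Lower Bounds of Theorem 3.2

*Proof idea.* We build many strings whose profiles are different staircases. A model that is good at step $j$ and lies inside the earlier models can serve only staircases with nearly the same past. Few sets have small excess, so most of these models have large excess. This leaves less of the allowed delay for reaching the next step, so the steps can be placed closer and closer together. Eventually the required excess is larger than the delay.

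A *menu* is a product $R=R_1\times\dots\times R_J$, where each $R_j$ consists of $2^q$ pairs of integers. Put $L=Jq$. For $r=((a_1,m_1),\dots,(a_J,m_J))\in R$, put $a_0=0$, $m_0=n$ and $h_j=m_j-a_j$. We require, for every $r$,

$$a_0<\dots<a_J,\qquad m_0>\dots>m_J,\qquad h_J\ge L.\tag{A.1}$$

Primed letters will denote the entries of a second element $r'$.

Let $\gamma=\lceil C_1\log n\rceil$ for a large constant $C_1$. Our menus are produced by a fixed algorithm from boundedly many integers at most $n$. Their complexity is therefore $O(\log n)$, with a constant independent of $C_1$.

We first realize the staircases. The theorem that all shapes are possible [3] has an error that includes the complexity of the shape, which is too large here. We follow its idea of deleting strings with overly good models, but treat the whole menu at once. This gives logarithmic error for at least half of the staircases.

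**Lemma A.1.** *For at least half of the $r\in R$, called good, there is an $n$-bit string $x_r$ such that:*

1. *For $1\le j\le J$, the string $x_r$ has a model $S$ with $K(S)\le a_j+\gamma$ and $\Lambda(S)\le m_j+\gamma$.*
2. *For $0\le j<J$, every model $T$ of $x_r$ with $\tau(T)\le a_{j+1}$ satisfies $\xi(T)+\log|T|>h_j-\gamma$.*

*Proof.* For $a,h\le n$, let $F(a,h)$ be the union of the nonempty sets printed by programs $p$ with $\tau(p)\le a$ and $\xi(p)+\log|\mathcal U(p)|\le h$. These programs have length at most $2n$. The union is computable from $a$, $h$ and $B(a)$. Summing over the excess with Lemma 2.1(3) gives

$$|F(a,h)|\le2^{h+O(\log n)}.$$

Split $\{0,1\}^n$, in lexicographic order, into sets $X_0^r$ of size $2^{n-L}$, one for each $r$. Given $X_j^r$, let $X_{j+1}^r$ consist of the first $2^{h_{j+1}-L}$ elements of

$$X_j^r\setminus F(a_{j+1},h_j-\gamma).$$

If too few elements remain, say that $r$ fails, and stop its construction.

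A failure means that at least half of $X_j^r$ was deleted. The sets $X_j^r$ are disjoint for different $r$. So, for a fixed triple $(j,a_{j+1},h_j)$, the number of failures is at most

$$\frac{2^{h_j-\gamma+O(\log n)}}{2^{h_j-L-1}}=2^{L-\gamma+O(\log n)}.$$

There are at most $n^3$ triples. For large $C_1$, at least half of the $r$ never fail. For each of these, choose $x_r\in X_J^r$. Statement 2 holds by construction.

For statement 1, let $S$ be the union of all the defined sets $X_j^{r'}$ with $(a'_j,m'_j)=(a_j,m_j)$. It has at most $2^{h_j}$ elements. It is computable from $B(a_j)$ and $O(\log n)$ bits, because $a'_i\le a_j$ for all $i\le j$. ∎

Write $y^+=\max(y,0)$.

**Lemma A.2.** *Let $\delta,\varepsilon\le n$ and $k\ge1$. Suppose that the following hold throughout a menu:*

- *(M1) $m_{j-1}-m_j>\varepsilon+2\gamma$ for $1\le j\le J$.*
- *(M2) $a_{j+1}-a_j\ge\delta+2\gamma-(j-k)^+q$ for $1\le j<J$, and $(J-k)q\ge\delta+2\gamma$.*
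- *(M3) $h_i-h_j>\delta+\varepsilon+3\gamma$ for $1\le i\le j-k$.*
- *(M4) Distinct pairs $(a,m),(a',m')$ in the same $R_j$ satisfy $|m-m'|>\varepsilon+2\gamma$ or $|a-a'|>\min(2\varepsilon+4\gamma,\ \delta+\gamma)$.*

*Then some $x_r$ has no hierarchy with delay $\delta$ and tolerance $\varepsilon$. The same holds for the sequences in the last statement of Theorem 3.2, if $C_1$ is large in terms of the constant in (3.2).*

*Proof.* Suppose that $x_r$ has such a hierarchy for every good $r$. By Lemma A.1(1), we can select members $T_j^r$ with

$$K(T_j^r)\le a_j+\delta+\gamma,\qquad\Lambda(T_j^r)\le m_j+\varepsilon+\gamma.\tag{A.2}$$

By Lemma A.1(2), every model $T$ of $x_r$ satisfies

$$a_i<\tau(T)\le a_{i+1}\quad\Longrightarrow\quad\Lambda(T)>m_i+\tau(T)-a_i-\gamma.\tag{A.3}$$

Below, $r$ and $r'$ are good. Since $R$ is a product, (M1) and (M2) also hold when the two consecutive entries come from different elements of $R$.

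*Step 1. If $x_{r'}\in T_j^r$, then $\tau(T_j^r)>a'_j$.*

Otherwise (A.3) applies to $x_{r'}$ with some $i<j$. Together with (M1), it gives $\Lambda(T_j^r)>m'_{j-1}-\gamma>m_j+\varepsilon+\gamma$, contrary to (A.2). Taking $r'=r$, we obtain in particular $\tau(T_j^r)>a_j$.

For $i<J$, say that $r$ is *tight at $i$* if $\tau(T_i^r)\le a$ for every $(a,m)\in R_{i+1}$.

*Step 2. If $r,r'$ are tight at $i$, $x_{r'}\in T_i^r$ and $x_r\in T_i^{r'}$, then their $i$-th entries agree.*

Put $\tau=\tau(T_i^r)$ and $\tau'=\tau(T_i^{r'})$. By Step 1, both exceed $\max(a_i,a'_i)$. Tightness lets us apply (A.3) to each string and the model of the other. With (A.2), this gives

$$m'_i-m_i+(\tau-a'_i)<\varepsilon+2\gamma,\qquad m_i-m'_i+(\tau'-a_i)<\varepsilon+2\gamma.$$

Both terms in parentheses are positive, so $|m_i-m'_i|<\varepsilon+2\gamma$. One of them exceeds $|a_i-a'_i|$, so adding the inequalities gives $|a_i-a'_i|<2\varepsilon+4\gamma$. Finally, $a'_i<\tau\le K(T_i^r)\le a_i+\delta+\gamma$, and symmetrically, so $|a_i-a'_i|<\delta+\gamma$. By (M4), the entries agree.

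*Step 3. If $r$ is tight at $i$ and $i\le j-k$, then $|T_j^r|<|T_i^r|$.*

Step 1 and (A.2) give $\log|T_j^r|\le h_j+\varepsilon+\gamma$ and $\xi(T_i^r)\le\delta+\gamma$. By Lemma A.1(2), $\log|T_i^r|>h_i-\delta-2\gamma$. Now use (M3).

*Step 4. Counting.*

Let $\Gamma_0$ be the set of good $r$, and define

$$\Gamma_j=\{r\in\Gamma_{j-1}:\xi(T_j^r)\ge(j-k)^+q-\gamma\}.$$

For $r\in\Gamma_j$, (A.2) gives

$$\tau(T_j^r)\le a_j+\delta+2\gamma-(j-k)^+q.$$

If $j<J$, then (M2) shows that $r$ is tight at $j$. If $j=J$, it gives $\tau(T_J^r)\le a_J$, contrary to Step 1. Hence $\Gamma_J$ is empty.

We now bound the loss at each stage. Nothing is removed when $j\le k$. Let $j>k$, and suppose that $r,r'\in\Gamma_{j-1}$ satisfy $T_j^r=T_j^{r'}$. Both are tight at every $i\le j-k$. By Step 3 and nesting, the common set lies inside $T_i^r$ and $T_i^{r'}$. It contains both $x_r$ and $x_{r'}$. By Step 2, the first $j-k$ entries of $r$ and $r'$ agree.

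One set therefore serves as $T_j^r$ for at most $2^{L-(j-k)q}$ elements of $\Gamma_{j-1}$. By Lemma 2.1(3), at most $2^{(j-k)q-\gamma+O(\log n)}$ of these sets violate the condition defining $\Gamma_j$. Thus

$$|\Gamma_{j-1}\setminus\Gamma_j|\le2^{L-\gamma+O(\log n)}\le 2^L/(4n).$$

Since $J\le n$ and $|\Gamma_0|\ge2^{L-1}$, the set $\Gamma_J$ is nonempty. This is a contradiction.

For sequences that need not be nested, label $r$ by $T_j^r$ together with a shortest program that computes its predecessors from it. By (3.2), this multiplies the number of labels by $n^{O(1)}$, which a larger $C_1$ absorbs. Equal labels give equal lists of predecessors. By Step 3, that list includes $T_i^r$ and $T_i^{r'}$ for all $i\le j-k$. Each of these sets therefore contains both strings, which was the only use of nesting. ∎

It remains to choose the menus. Fix $0<\eta<1/10$. In the small and large regimes, define $\rho$ and $D$ as in Section 3.2.2, and put

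$$\delta=\lfloor(1-3\eta)D\rfloor,\qquad J=k+\lceil(\delta+2\gamma)/q\rceil,$$

with $k$ and $q$ given below. In both regimes, $L=O(\delta)=o(n)$. The implied constants in the remaining estimates may depend on $\eta$ and $C_1$.

*Small tolerance.* Set

$$W=\lfloor\eta\delta\rfloor,\qquad\sigma=2\varepsilon+4\gamma+1,\qquad q=2\lfloor\log(W/\sigma)\rfloor,\qquad k=\lceil2/\eta\rceil.$$

Since $\sigma=\Theta(\varepsilon)$, we have $q=\rho+\log\rho+O(1)\sim\rho$ and $J\sim\delta/\rho$. Define $u_1=1$ and $u_{j+1}=u_j+W+\delta+2\gamma-(j-k)^+q$. Let

$$R_j=\{(u_j+s\sigma,\ n-2jW+s'\sigma):0\le s,s'<2^{q/2}\}.$$

The offsets $s\sigma$ and $s'\sigma$ are less than $W$. Conditions (M2) and (M4) hold by construction. The $a_j$ increase because $(j-k)^+q<\delta+2\gamma$ for $j<J$. Consecutive $m_j$ differ by more than $W$. Since $\varepsilon+\gamma=o(W)$ and $kW\ge(2-o(1))\delta$, conditions (M1) and (M3) follow. Finally,

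$$n-h_J\le 3JW+\frac{(\delta+2\gamma)^2}{2q}+O(\delta)=\big((1+6\eta)(1-3\eta)^2+o(1)\big)n.$$

The coefficient equals $1-27\eta^2+54\eta^3<1$, so (A.1) holds.

*Large tolerance.* Set

$$W=\lfloor\eta\varepsilon\rfloor,\qquad\sigma=\delta+\gamma+1,\qquad q=\lfloor\log(W/\sigma)\rfloor,\qquad k=1.$$

Now $q=\rho-\log\rho+O(1)\sim\rho$ and $J\sim(1-3\eta)n/\varepsilon$. Let

$$R_j=\{(2jW+s\sigma,\ n-j(\varepsilon+2\gamma+1)):0\le s<2^q\}.$$

Conditions (M1) and (M4) are immediate. Consecutive $a_j$ differ by more than $W$, and $\delta+\gamma=o(W)$, which gives (M2) and (M3). Also,

$$n-h_J\le J(\varepsilon+2\gamma+1)+(2J+1)W=\big((1-3\eta)(1+2\eta)+o(1)\big)n,$$

so (A.1) holds.

In both regimes, Lemma A.2 gives $\Delta(n,\varepsilon)>\lfloor(1-3\eta)D\rfloor$ for large $n$. Letting $\eta\to0$ proves the lower bounds.

*Critical tolerance.* Suppose that $\varepsilon=\Theta(\sqrt n)$ and $\Delta(n,\varepsilon)=o(\sqrt n)$ along a subsequence. Choose $\omega\to\infty$, with $\omega\le n^{1/4}$, so slowly that $\Delta(n,\varepsilon)\le\sqrt n/\omega$ on that subsequence. Since $\Delta$ is non-increasing in the tolerance, the large regime gives

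$$\Delta(n,\varepsilon)\ge\Delta(n,\lceil\omega\sqrt n\rceil)\ge(2-o(1))\frac{\sqrt n\,\log\omega}{\omega},$$

a contradiction. The same argument applies to the sequences that need not be nested. This completes the proof of Theorem 3.2. ∎

### A.2 Proof of Theorem 3.1

*Proof idea.* We arrange for a small drop to be detected late. The model selected at that level then contains many incidental bits about $x$. A later, large drop selects a model that consists almost entirely of halting information, and so lacks those bits.

**Lemma A.3.** *Let $Y$ be a finite set and $1\le N\le|Y|$. Given fewer than $2^n$ sets of size at most $|Y|/(2N)$, some $N$-element subset of $Y$ meets each of them in fewer than $n$ points.*

*Proof.* A random $N$-element subset meets a given set in at least $n$ points with probability at most $\binom Nn(2N)^{-n}\le2^{-n}$. Apply the union bound. ∎

Let $n$ be a large power of two, so that $K(n)=O(\log\log n)$. For a large constant $C_2$, put

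$$d=\lceil C_2\log\log n\rceil,\qquad G=\lfloor n/2^{d+7}\rfloor,\qquad\theta_k=2kG\quad(0\le k\le2^{d+2}).$$

Then $\theta_k\le n/16$ and $G\ge n/(\log n)^{O(1)}$.

*Step 1. A painting process.* Call a program $p$ *cheap* if $|p|\le n/16$ and it prints a nonempty set $S$ with $|p|+\log|S|\le n-1$. Say that it *covers* the elements of $S$. By Kraft's inequality, the cheap programs together cover at most $2^{n-1}$ strings.

Enumerate the cheap programs while painting $n$-bit strings. At any moment, let $Y_k$ be the set of painted strings not covered by a cheap program of length at most $\theta_k$ found so far. Whenever fewer than $2^{n-d}$ strings are painted and

$$|Y_k|\le2^{n-\theta_k+G}\quad\text{for all }k\ge1,\tag{A.4}$$

paint a *batch*, consisting of the first $2^{7n/8}$ strings that are neither painted nor covered so far. Enough such strings always exist.

We claim that (A.4) fails in the limit. Suppose it does not. Then $2^{n-d}$ strings are eventually painted. Fix $k\ge1$ and divide the process into consecutive epochs, in each of which $2^{n-\theta_k+G+1}$ strings are painted. An epoch ends just before the first batch of the next one, and the last epoch continues forever. There are $2^{\theta_k-G-d-1}$ epochs.

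Condition (A.4) holds at the end of each epoch, or in the limit for the last one. So at least $2^{n-\theta_k+G}$ of its strings are covered by programs of length at most $\theta_k$ found during that epoch. The sum of $2^{-|p|}$ over these programs is at least $2^{-\theta_k+G+1}$.

At most $2^{\theta_k-2G}$ halting programs have length at most $\theta_{k-1}$. Since $G\ge d+2$, at least half of the epochs see none of them. Therefore

$$\sum_{p\text{ cheap},\ \theta_{k-1}<|p|\le\theta_k}2^{-|p|}\ \ge\ 2^{\theta_k-G-d-2}\,2^{-\theta_k+G+1}=2^{-d-1}.$$

Summing over the $2^{d+2}$ values of $k$ contradicts Kraft's inequality. This proves the claim.

Fix a $k$ for which (A.4) fails in the limit. Write $\theta=\theta_k$, and let $Y$ be the final value of $Y_k$. It is computable from $B(n/16)$ and $O(\log n)$ bits.

*Step 2. Every $x\in Y$ has a level in $(\theta,n/4]$.* No cheap program of length at most $\theta$ covers $x$. Hence $\lambda(\alpha)>n-1$ for $\alpha_1\le\alpha\le\theta$.

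Let $\alpha_{i-1}$ be the last level not exceeding $\theta$. Apply (2.1) at $\alpha=K(\{0,1\}^n)=O(\log\log n)$, using $Q(\alpha')\le\alpha'+O(\log\log n)$. Since $\lambda$ decreases along the levels, we obtain

$$n-1<\lambda(\alpha_{i-1})\le n+O(\log\log n).$$

Thus $h_x(\alpha_{i-1})$ can be specified from $\alpha_{i-1}$ with $O(\log\log n)$ bits. It follows that $Q(\alpha_{i-1})=O(\log\log n)$, with a constant independent of $C_2$.

The batch $P$ containing $x$ is specified by $n$, $d$ and an index of $n/8-d$ bits. So $K(P)\le n/4$ and

$$\lambda(K(P))\le n-d+O(\log\log n)+O(\log d).$$

For large $C_2$, this is less than $n-1-Q(\alpha_{i-1})$. The next level therefore exists and satisfies $\theta<\alpha_i\le K(P)$.

Call a set *relevant* if its complexity is at most $n/4$ and its size is at most $n2^{n-\theta}$. Since $\alpha_i>\theta$ and $\lambda(\alpha_i)\le n+O(\log\log n)$, the model $S_i$ is relevant.

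*Step 3. A later drop.* Remove from $Y$ every element of a set printed by a program $p$ with $\tau(p)\le n/4$ and $|p|+\log|\mathcal U(p)|\le n/2$. By Kraft's inequality, at most $2^{n/2}$ strings are removed. At least $2^{n-\theta+G-1}$ remain.

By Lemma A.3, some set $X$ of $2^G/(4n)$ remaining strings meets each relevant set in fewer than $n$ points. Take the first such $X$. It can be found from $B(n/4)$ with logarithmic advice, so $K(X)\le n/4+O(\log n)$.

For $x\in X$, let $\alpha_j$ be the last level not exceeding $K(X)$. By (2.1),

$$\Lambda(S_j)\le K(X)+G+O(\log n)\le n/2.$$

Since $x$ was not removed, $\tau(S_j)>n/4$. In particular, $j>i$. Moreover, $S_j$ belongs to the family $\mathcal F$ of sets with complexity at most $K(X)$ and depth greater than $n/4$. By Lemma 2.1(3), $|\mathcal F|\le n^{O(1)}$.

*Step 4. Choosing the data.* At most $2^{G/2}n^{O(1)}$ relevant sets $S$ satisfy $K(S\mid T)\le G/2$ for some $T\in\mathcal F$. Each contains fewer than $n$ points of $X$, so together they do not cover $X$. For an uncovered $x\in X$, we have $K(S_i\mid S_j)>G/2$. ∎

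### A.3 Proof of Proposition 3.1

Remove from $\{0,1\}^n$ every element of a set printed by a program $p$ with $\tau(p)\le n/2$ and $|p|+\log|\mathcal U(p)|\le n-1$. At least $2^{n-1}$ strings remain. By Lemma A.3, there is a set $X$ of $2^{n/8}$ remaining strings that has fewer than $n$ points in each set of complexity at most $n/2$ and size at most $2^{7n/8-2}$. The first such $X$ has $K(X)\le n/2+O(\log n)$.

By Lemma 2.1(3), at most $2^{n/10+O(\log n)}$ sets have depth greater than $n/2$ and complexity at most $K(X)+n/10$. Those among them with fewer than $n$ points of $X$ do not cover $X$. Choose an uncovered $x\in X$.

Suppose that a chain as in the proposition exists. Let $T$ match $X$, and let $T'$ match the set of $n$-bit strings sharing the first $n/4$ bits of $x$.

Since $\Lambda(T)\le n-1$ and $x$ was not removed, $\tau(T)>n/2$. The choice of $x$ then gives $|T\cap X|\ge n$. On the other hand, $K(T')\le0.35n+O(\log n)$ and $|T'|\le2^{0.85n}$, so $|T'\cap X|<n$. Hence $T\not\subseteq T'$.

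Finally, $\tau(T')\le n/2$ implies $\Lambda(T')>n-1$, so $|T'|>2^{0.6n}>|T|$. Hence $T'\not\subseteq T$, a contradiction. ∎
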